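\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\begin{document}
\title[Optimal embeddings for fractional superharmonic functions]{Optimal embeddings for fractional super and sub harmonic functions with arbitrary symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the exact range of the Gagliardo--Nirenberg inequality for fractional super and sub harmonic functions invariant under a closed subgroup of $O(d)$, for all orders of derivatives and all Lebesgue exponents in $(1,\infty)$. We identify the optimal Lorentz space at the endpoint and characterize compactness, which persists at the threshold where the range no longer improves. In the $L^2$ setting we prove that maximizers exist in the whole radial range, and with no symmetry at all in dimension $d\le3$.
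\end{abstract}
\maketitle

\section{Introduction}

Fix $1<q,m<\infty$ and $0<r<S$, and put $s=S-r$ and $D^s=(-\Delta)^{s/2}$. Let $W$ be the space of real functions $\varphi\in L^q(\R^d)$ with $D^S\varphi\in L^m(\R^d)$, normed by $\|\varphi\|_q+\|D^S\varphi\|_m$. We study the interpolation inequality
\begin{equation}\label{GN}
\|D^r\varphi\|_{p(\theta)}\le C\|\varphi\|_q^{1-\theta}\|D^S\varphi\|_m^\theta,
\end{equation}
whose exponent is dictated by scaling:
\[
\frac1{p(\theta)}=\frac1{\tau(\theta)}+\frac{r-\theta S}{d},\qquad \frac1{\tau(\theta)}=\frac{1-\theta}q+\frac\theta m .
\]
We always assume $0\le\theta\le1$ and $1/p(\theta)>0$. On the whole of $W$, \eqref{GN} holds exactly when $\theta\ge r/S$, see \cite[Corollary 1.5]{HMOW}. For $q=m=2$ this means $p\ge2$.

Bellazzini and Georgiev \cite{BG} considered radial $\varphi$ with $D^r\varphi\ge0$, for $q=m=2$, $d\ge2$ and $\frac12<r<\min(\frac d2,S-\frac12)$. They extended \eqref{GN} to $p>p_0$ with an explicit $p_0<2$. They deduced compactness in $\dot H^\sigma$ for $0<\sigma<S$, and existence of maximizers for $p=2$.

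In terms of $u=D^r\varphi$ these are statements on Coulomb--Sobolev spaces, studied in \cite{R,BFV,MMVS}. The results of Bellazzini, Ghimenti, Mercuri, Moroz and Van Schaftingen \cite[Theorems 1.4, 1.5]{BGMMV}, applied to the density $|u|$ with $\alpha=2r$, give the same $p_0$ for all $S>r$. They also show that $p_0$ is sharp and excluded, that the range does not improve for $r\le\frac12$, and that the embeddings are compact away from the endpoints. Mallick and Nguyen \cite{MN} replaced $\dot H^s$ by $\dot W^{s,m}$ for $0<s\le1$. All these improved ranges concern radial functions and $q=2$. Other symmetries, and compactness in the borderline case $\alpha=1$, are listed as open problems in \cite{BGMMV}.

Let $G$ be any closed subgroup of $O(d)$, $d\geq1$, possibly trivial. We set
\begin{gather*}
W_{G,+}=\{\varphi\in W:\ \varphi\circ g=\varphi\ \text{for all } g\in G,\ \ D^r\varphi\ge0\},\\
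k=\min_{|x|=1}\dim Gx,\qquad n=d-k,\qquad \kappa=S+\frac dq-\frac dm .
\end{gather*}
Radial functions correspond to $n=1$. Since $d/p(\theta)=d/q+r-\theta\kappa$, the case $\kappa=0$ is the one in which $p(\theta)$ is constant. The cone $W_{G,+}$ reduces to $\{0\}$ unless $r<d/q'$ (Lemma \ref{l:rep}). Subharmonic functions are covered by changing $\varphi$ into $-\varphi$. We address three questions.

\smallskip
Question A: For which $\theta$ does \eqref{GN} hold on $W_{G,+}$?

Question B: When is the embedding of $W_{G,+}$ compact?

Question C: Is the best constant attained when compactness fails?

\smallskip
Our first result answers Question A completely.

\begin{thm}\label{t:1}
Let $0<r<\min(S,d/q')$ and
\[
\theta_0=\frac{n(d/q'-r)}{n(d/q'-r)+ks}.
\]
\begin{enumerate}[(i)]
\item Inequality \eqref{GN} holds on $W_{G,+}$ if and only if either $\theta\ge r/S$, or
\[
r>\frac n{q'},\qquad \kappa\ne0,\qquad \theta>\theta_0 .
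\]
\item If $r>n/q'$, then $0<\theta_0<r/S$, and the Lorentz space estimate
\begin{equation}\label{Lor}
\|D^r\varphi\|_{L^{p(\theta_0),\tau}}\le C\|\varphi\|_q^{1-\theta_0}\|D^S\varphi\|_m^{\theta_0}
\end{equation}
holds on $W_{G,+}$ if and only if $\tau\ge\tau(\theta_0)$.
\end{enumerate}
\end{thm}

\begin{rem}
For $q=m=2$ and $r>n/2$ we obtain $D^r\varphi\in L^{p_0,2}$ with
\[
p_0=\frac{n(d-2r)+2ks}{(\frac n2-s)(d-2r)+2ks}<2 .
\]
For $n=1$ this is the exponent of \cite{BG,BGMMV}. It was conjectured in \cite{BGMMV} that the critical value of $\alpha=2r$ is the number of variables on which the functions depend. The correct value is $n$. For instance, $G=O(2)\times O(2)$ leaves two variables in $\R^4$, while $n=3$.
\end{rem}

The answer to Question B includes the threshold $r=n/q'$, at which Theorem \ref{t:1} gives no gain.

\begin{thm}\label{t:2}
Let $0<r<\min(S,d/q')$ and $0<\sigma<S$. The operator $D^\sigma$ maps bounded subsets of $W_{G,+}$ to precompact subsets of $L^{\tau(\sigma/S)}(\R^d)$ if and only if
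\[
r\ge n/q'\qquad\text{and}\qquad\kappa\ne0 .
\]
In particular, for $q=m=2$, the embedding $W_{G,+}\subset\dot H^\sigma(\R^d)$ is compact if and only if $r\ge n/2$.
\end{thm}

For Question C we take $q=m=2$ and denote by $C_G$ the best constant in
\begin{equation}\label{L2}
\|D^r\varphi\|_2\le C_G\|\varphi\|_2^{1-r/S}\|D^S\varphi\|_2^{r/S},\qquad\varphi\in W_{G,+}.
\end{equation}

\begin{thm}\label{t:3}
Let $0<r<\min(S,d/2)$. Then $C_G<1$ for every $G$, and $C_G$ is attained in each of the following cases:
\begin{enumerate}[(i)]
\item $r\ge n/2$;
\item $G$ is trivial and $d-2r<3$, which is automatic if $d\le3$;
\item $G=O(d)$ and $d\ge2$.
\end{enumerate}
\end{thm}

\begin{rem}
Case (ii) concerns the endpoint exponent that is excluded from the existence results of \cite{MMVS,BGMMV}. We do not know whether $C_G$ is attained in the cases not listed, in particular for trivial $G$ and $d-2r\ge3$.
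\end{rem}

Theorems \ref{t:1} and \ref{t:2} do not use Strauss type decay. We combine a count of disjoint balls along orbits with a pointwise inequality in the manner of Hedberg \cite{H}, a method used for $s=1$ in \cite{MMVS}. The role of the minimal orbit dimension in Sobolev embeddings is known from Hebey and Vaugon \cite{HV}. At the threshold, the easy half of Wolff's inequality \cite{HW} produces a logarithmic gain. Our counterexamples adapt the shells and multiple bumps of \cite{R,BGMMV}. In Theorem \ref{t:3}(ii) we show that a spread out function can be cut at a cost smaller than the Riesz energy it releases, an idea familiar from nonexistence results such as \cite{LO}. In (iii) we compare with a problem at infinity, following Lions \cite{L}.

The logarithmic gain also applies to nonlinear densities. As in \cite{BGMMV}, let $\mathcal E^{s,\alpha,a}$ be the space of functions $u$ with $D^su\in L^2$ and $D^{-\alpha/2}|u|^a\in L^2$. The case $G=O(d)$, $\alpha=1$ of the next statement answers the compactness question raised in \cite{MMVS,BGMMV}.

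\begin{cor}\label{c:1}
Let $s>0$, $a\ge1$, $n\le\alpha<d$ and $a(d-2s)\ne d+\alpha$. Then the $G$-invariant subspace of $\mathcal E^{s,\alpha,a}$ embeds compactly in $L^{p}(\R^d)$ for $p=\frac{2(2as+\alpha)}{2s+\alpha}$.
\end{cor}

\section{Estimates for invariant functions involving Riesz potentials}

We write $D^{-r}f=c|x|^{r-d}\star f$, and $\mathcal M$ denotes the Hardy--Littlewood maximal operator. For $\varphi\in W$ we put
\[
u=D^r\varphi,\qquad h=\mathcal M(D^su),\qquad p_*=p(r/S)=\tau(r/S).
\]
Thus $u\in L^{p_*}$ and $\|h\|_m\lesssim\|D^S\varphi\|_m$. Three lemmas prepare the two main estimates of this section.

\begin{lem}\label{l:rep}
If $0\ne\varphi\in W_{G,+}$, then $r<d/q'$ and $\varphi=D^{-r}u$.
\end{lem}
\begin{proof}
We have
\[
\frac1{\Gamma(r/2)}\int_0^Tt^{r/2-1}e^{t\Delta}u\,dt=\varphi-f(\sqrt T D)\varphi,\qquad f(\xi)=\frac1{\Gamma(r/2)}\int_{|\xi|^2}^\infty t^{r/2-1}e^{-t}dt .
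\]
The function $f$ is smooth off the origin and rapidly decreasing, and $1-f$ is $|\xi|^r$ times a smooth function. Its kernel is therefore in $L^1\cap L^\infty$, and $f(\sqrt TD)\varphi\to0$ in $L^q$ as $T\to\infty$. Monotone convergence gives $r<d$ and $\varphi=D^{-r}u$. Then $\varphi\gtrsim|x|^{r-d}$ for large $|x|$, which forces $r<d/q'$.
\end{proof}

\begin{lem}\label{l:orb}
If $f\ge0$ is $G$-invariant and $0<t\le T\le|x|$, then
\[
\fint_{B(x,t)}f\lesssim\Big(\frac Tt\Big)^n\fint_{B(x,T)}f .
\]
\end{lem}
\begin{proof}
We may assume $k\ge1$, $|x|=1$ and $t\le T/2$. Given a unit vector $x_0$, choose $X_1,\dots,X_k$ in the Lie algebra of $G$ with $X_1x_0,\dots,X_kx_0$ independent. The map $z\mapsto\exp(\sum z_iX_i)x$ is $A$-bi-Lipschitz on a ball $\{|z|\le\eps\}\subset\R^k$, for all $x$ near $x_0$. By compactness of the sphere, $A$ and $\eps$ can be taken uniform. A maximal $2At$-separated subset of $\{|z|\le\min(\eps,T/(2A))\}$ has at least $c(T/t)^k$ points. It yields as many disjoint balls $B(gx,t)\subset B(x,T)$, $g\in G$, and $f$ has the same integral on each of them.
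\end{proof}

\begin{lem}\label{l:hed}
Let $u\in L^p$, $1<p<\infty$, and $D^su\in L^m$. For almost every $x$ and all $t>0$,
\begin{equation}\label{hed}
|u(x)|\le C_0t^s\mathcal M(D^su)(x)+C_0\fint_{B(x,t)}|u| .
\end{equation}
Moreover, sets bounded in the norm $\|u\|_p+\|D^su\|_m$ are precompact in $L^1_{loc}$.
\end{lem}
\begin{proof}
Take $\psi\in C_c^\infty(B_1)$ such that the symbol of $u\mapsto u-\psi\star u$ vanishes at the origin to an order larger than $s+d+1$. Divide this symbol by $|\xi|^s$ and call $K$ the corresponding kernel. Then $|K(x)|\lesssim\min(|x|^{\eps-d},|x|^{-d-1})$ for some $\eps>0$. With the usual $L^1$ dilations,
\[
u=\psi_t\star u+t^sK_t\star D^su,
\]
and \eqref{hed} follows. The last term is $O(t^s)$ in $L^m$, while $\psi_t\star u$ is bounded in $C^1$ for fixed $t$. This gives the precompactness.
\end{proof}

Let $A_j=\{2^j\le|x|<2^{j+1}\}$ and $\theta_1=n/(n+s)$. We introduce the affine functions
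\[
\frac1{\ell(\theta)}=1-\theta+\theta\Big(\frac1m-\frac sn\Big),\qquad
\gamma(\theta)=\frac d{\ell(\theta)}-\frac d{p(\theta)}=(1-\theta)\Big(\frac d{q'}-r\Big)-\theta\frac{ks}n .
\]
Note that $\gamma(\theta_0)=0$.

\begin{prop}\label{p:ann}
For $\varphi\in W_{G,+}$, $j\in\Z$ and $0\le\theta\le\min(r/S,\theta_1)$,
\[
\|u\|_{L^{\ell(\theta)}(A_j)}\lesssim2^{j\gamma(\theta)}\|\varphi\|_{L^q(A_j)}^{1-\theta}\|h\|_{L^m(A_j)}^\theta .
\]
\end{prop}
\begin{proof}
By scaling let $j=0$, and put $\Phi=\|\varphi\|_{L^q(A_0)}$. For $T\ge1$, Lemma \ref{l:rep} gives $\varphi\gtrsim T^{r-d}\int_{B(0,T)}u$ on $A_0$. Hence $\int_{B(0,T)}u\lesssim T^{d-r}\Phi$. By Lemmas \ref{l:orb} and \ref{l:hed}, almost everywhere on $A_0$,
\[
u\lesssim t^sh+\Phi t^{-n}\quad(t\le1),\qquad u\lesssim t^sh+\Phi t^{-r}\quad(t\ge1).
\]

On $E=A_0\cap\{h\ge\Phi\}$ choose $t=(\Phi/h)^{1/(n+s)}$, so that $u\lesssim\Phi^{1-\theta_1}h^{\theta_1}$. Since $\ell(\theta_1)=m/\theta_1$, this bounds $\|u\|_{L^{\ell(\theta_1)}(E)}$ by $C\Phi^{1-\theta_1}\|h\|_{L^m(A_0)}^{\theta_1}$. Also $\|u\|_{L^1(E)}\lesssim\Phi$, and H\"older's inequality gives the claim on $E$.

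On $A_0\setminus E$ choose $t=(\Phi/h)^{1/S}$. Then $u\lesssim\Phi^{1-r/S}h^{r/S}\le\Phi^{1-\theta}h^\theta$. We conclude by H\"older's inequality, because $\theta\le\theta_1$ implies $1/\ell(\theta)\ge\theta/m$.
\end{proof}

\begin{prop}\label{p:log}
Let $n/q'\le r<d$, let $f\ge0$ be $G$-invariant, and let $t(y)>0$ be measurable. Then for $L\ge4$
\[
\int_{\{|y|\ge Lt(y)\}}f(y)\Big(\fint_{B(y,t(y))}f\Big)^{q-1}t(y)^{rq}\,dy\lesssim\frac{\|D^{-r}f\|_q^q}{\log L}.
\]
\end{prop}
\begin{proof}
Write $F(x,T)=\int_{B(x,T)}f$, and let $T$ run over $2^{\Z}$. Since $D^{-r}f(x)\gtrsim\sum_TT^{r-d}F(x,2T)$, we have
\[
\|D^{-r}f\|_q^q\gtrsim\sum_TT^{(r-d)q}\int F(x,2T)^qdx .
\]
By Fubini's theorem,
\[
\int F(x,2T)^qdx\ge\int f(y)\int_{B(y,T)}F(x,2T)^{q-1}dx\,dy\gtrsim T^d\int f(y)F(y,T)^{q-1}dy .
\]
Therefore
\[
\|D^{-r}f\|_q^q\gtrsim\int f(y)\sum_TT^{rq}\Big(\fint_{B(y,T)}f\Big)^{q-1}dy .
\]
If $t=t(y)\le T\le|y|$, Lemma \ref{l:orb} and $rq\ge n(q-1)$ show that the term of index $T$ is at least $c\,t^{rq}(\fint_{B(y,t)}f)^{q-1}$. When $|y|\ge Lt$ there are at least $c\log L$ such terms.
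\end{proof}

\section{Proof of Theorem \ref{t:1}}

\emph{Sufficiency.} Let $r>n/q'$, so that $k\geq1$. The quotient $\theta_0/(1-\theta_0)=n(d/q'-r)/(ks)$ is smaller than $r/s$ and than $n/s$. Thus $0<\theta_0<\bar\theta:=\min(r/S,\theta_1)$.

Let $\varphi\neq0$, $a=\|\varphi\|_q$, $b=\|h\|_m$ and, for a small $\eps>0$,
\[
c_j=\sum_{i\in\Z}2^{-\eps|i-j|}\Big(a^{-q}\|\varphi\|_{L^q(A_i)}^q+b^{-m}\|h\|_{L^m(A_i)}^m\Big).
\]
Then $\sum c_j\lesssim1$ and $2^{-\eps}\le c_{j+1}/c_j\le2^\eps$. For $u_j=u\mathbf 1_{A_j}$, Proposition \ref{p:ann} gives
\[
\|u_j\|_{\ell(\theta)}\lesssim N_j(\theta):=a^{1-\theta}b^\theta2^{j\gamma(\theta)}c_j^{1/\tau(\theta)},\qquad0\le\theta\le\bar\theta .
\]
Put $t_j=N_j(0)/N_j(\bar\theta)$ and $\vartheta=\theta_0/\bar\theta$. For small $\eps$ we have $t_{j+1}/t_j\ge2^{\gamma(0)-\gamma(\bar\theta)-\eps}>1$, so each dyadic interval contains a bounded number of the $t_j$. As $\log N_j$ is affine in $\theta$,
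\[
t_j^{-\vartheta}\max\big(\|u_j\|_1,t_j\|u_j\|_{\ell(\bar\theta)}\big)\lesssim N_j(\theta_0)=a^{1-\theta_0}b^{\theta_0}c_j^{1/\tau(\theta_0)} .
\]
The $J$-method of real interpolation \cite[Chapters 3 and 5]{BL} bounds the norm of $u=\sum u_j$ in
\[
(L^1,L^{\ell(\bar\theta)})_{\vartheta,\tau(\theta_0)}=L^{\ell(\theta_0),\tau(\theta_0)}
\]
by the $\ell^{\tau(\theta_0)}$ norm of the left side. Since $\ell(\theta_0)=p(\theta_0)$, this proves \eqref{Lor} for $\tau\ge\tau(\theta_0)$.

If $\kappa\ne0$ and $\theta_0<\theta<r/S$, then $p(\theta)$ lies strictly between $p(\theta_0)$ and $p_*$. So \eqref{GN} follows by interpolating between $L^{p(\theta_0),\infty}$ and $L^{p_*}$.

\medskip
\emph{Test functions.} Let $\Sigma$ be an orbit of dimension $k$ in the unit sphere. It is a compact submanifold; call $\mu_\Sigma$ its $k$-dimensional measure. Fix a radial $\eta\in C_c^\infty(B_3)$ with $\eta\ge0$ and $\eta\ge1$ on $B_2$. For small $\delta$ set
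\[
w_\delta=\delta^{-k}\eta(\cdot/\delta)\star\mu_\Sigma .
\]
This function is $G$-invariant and supported within distance $3\delta$ of $\Sigma$. It satisfies $w_\delta\gtrsim1$ on the $\delta$-neighbourhood $\Sigma_\delta$, and $|\Sigma_\delta|\simeq\delta^n$. For $z\in\{-r,s\}$ we have
\begin{equation}\label{ptw}
|D^zw_\delta|\lesssim\delta^n(\delta+|\cdot|)^{-d-z}\star\mu_\Sigma\lesssim\delta^n\sum_{T=\delta,2\delta,4\delta,\dots}T^{-d-z}\,\mathbf 1_{B_T}\star\mu_\Sigma .
\end{equation}
Interpolation between $L^1$ and $L^\infty$ gives $\|\mathbf 1_{B_T}\star\mu_\Sigma\|_p\lesssim T^{d/p}\min(T,1)^{k/p'}$. Summing in $T$,
\begin{equation}\label{test}
\|D^sw_\delta\|_m\lesssim\delta^{n/m-s},\qquad
\|D^{-r}w_\delta\|_q\lesssim\begin{cases}\delta^{r+n/q},&r<n/q',\\ \delta^n|\log\delta|,&r=n/q',\\ \delta^n,&r>n/q'.\end{cases}
\end{equation}

We shall superpose test functions by means of the following lemma.

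\begin{lem}\label{l:sum}
Let $(\varphi_j)$ be bounded in $W_{G,+}$, with $\varphi_j\to0$ and $D^S\varphi_j\to0$ almost everywhere. Assume $D^r\varphi_j\ge H_j$ on a set $E_j$, with $H_j|E_j|^{1/p(\theta)}\gtrsim1$. Then \eqref{GN} on $W_{G,+}$ implies $\theta\ge r/S$. If in addition $|E_j|$ tends to $0$ or to $\infty$, then \eqref{GN} with $L^{p(\theta),\tau}$ on the left implies $\tau\ge\tau(\theta)$.
\end{lem}
\begin{proof}
By the Brezis--Lieb lemma \cite{BrL}, we can pass to a subsequence such that $\Phi_J=\varphi_1+\dots+\varphi_J$ satisfies $\|\Phi_J\|_q^q+\|D^S\Phi_J\|_m^m\lesssim J$. The right side of \eqref{GN} for $\Phi_J$ is then $O(J^{1/\tau(\theta)})$. By positivity the left side is at least $cJ^{1/p(\theta)}$. Hence $p(\theta)\ge\tau(\theta)$, that is, $\theta\ge r/S$.

In the second case we also arrange that consecutive $|E_j|$ differ by a factor at least $2$, monotonically. The decreasing rearrangement of $D^r\Phi_J$ is at least $H_j$ on $(|E_j|/2,|E_j|)$, and these intervals are disjoint. So the Lorentz norm is at least $cJ^{1/\tau}$.
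\end{proof}

\emph{Necessity.} There are four cases.

(a) If $k=0$, apply Lemma \ref{l:sum} to $\varphi_j=\sum_{y\in\Sigma}(D^{-r}\eta)(\cdot-jy)$.

(b) If $\kappa=0$, apply it to $\varphi_j=j^{d/q}(D^{-r}\eta)(j\,\cdot)$. Here $|E_j|\to0$, so we also get the necessity in (ii).

(c) If $k\ge1$ and $r\le n/q'$, insert $D^{-r}w_\delta$ in \eqref{GN}. By \eqref{test} we obtain $\delta^{\frac nd(r-\theta S)}\lesssim|\log\delta|\,\delta^{r-\theta S}$. As $n<d$, this forces $\theta\ge r/S$.

(d) If $r>n/q'$ and $\kappa\ne0$, let $\varphi_\delta=D^{-r}\big(Hw_\delta(\cdot/R)\big)$, where $H$ and $R$ are defined by
\[
HR^{r+d/q}\delta^n=1=HR^{d/m-s}\delta^{n/m-s}.
\]
By \eqref{test} this family is bounded in $W$. We have $R^\kappa=\delta^{-s-n/m'}$, so $R$ tends to $0$ or $\infty$ as $\delta\to0$. For fixed $x\ne0$ and small $\delta$, \eqref{ptw} gives
\[
|\varphi_\delta(x)|\lesssim R^{-d/q}(1+|x|/R)^{r-d},\qquad|D^S\varphi_\delta(x)|\lesssim R^{-d/m}(1+|x|/R)^{-d-s},
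\]
and both bounds tend to $0$. Take $E=R\Sigma_\delta$, of measure $\simeq R^d\delta^n$. The weighted geometric mean of the two relations defining $H,R$, together with $\ell(\theta_0)=p(\theta_0)$, gives $H|E|^{1/p(\theta_0)}\simeq1$. Also $H|E|\simeq R^{d/q'-r}$ and $p(\theta_0)>1$, so $|E|$ tends to $0$ or $\infty$.

Lemma \ref{l:sum} now gives the necessity in (ii) and the failure of \eqref{GN} at $\theta_0$. The inequality also fails for $\theta<\theta_0$, since otherwise H\"older's inequality and the case $\theta=r/S$ would give it at $\theta_0$. \qed

\section{Proof of Theorem \ref{t:2}}

It suffices to treat $\sigma=r$. Indeed, for $0\le\sigma_1<\sigma<\sigma_2\le S$, the classical inequality bounds $\|D^\sigma\varphi\|_{\tau(\sigma/S)}$ by a geometric mean of the corresponding norms of orders $\sigma_1$ and $\sigma_2$. So a bounded sequence in $W$ that is Cauchy for one $\sigma\in(0,S)$ is Cauchy for all.

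\emph{Sufficiency.} Let $r\ge n/q'$ and $\kappa\ne0$, and let $\varphi\in W_{G,+}$ have norm at most $1$. On $\{u>0\}$ define
\[
t(y)=\Big(\frac{u(y)}{2C_0h(y)}\Big)^{1/s}.
\]
By \eqref{hed},
\begin{equation}\label{sub}
u(y)\le2C_0\fint_{B(y,t(y))}u .
\end{equation}
Let $U_L=\{u>0,\ |y|\ge Lt(y)\}$. Proposition \ref{p:log} and \eqref{sub} give $\|ut^r\|_{L^q(U_L)}^q\lesssim1/\log L$. Since
\[
u=(ut^r)^{s/S}(ut^{-s})^{r/S}=(ut^r)^{s/S}(2C_0h)^{r/S},
\]
H\"older's inequality yields
\begin{equation}\label{small}
\|u\|_{L^{p_*}(U_L)}\lesssim(\log L)^{-s/(qS)} .
\end{equation}

Next fix $\tilde p=p(\theta)$ with $\theta$ slightly larger than $r/S$, so that $\|u\|_{\tilde p}\lesssim1$. On $B(y,t)$ we have $\varphi\gtrsim t^r\fint_{B(y,t)}u$. Hence
\[
\fint_{B(y,t)}u\lesssim\min\big(t^{-r-d/q},t^{-d/\tilde p}\big),
\]
and \eqref{sub} shows that outside $U_L$
\[
u(y)\le F_L(y):=C\min\big((L/|y|)^{r+d/q},(L/|y|)^{d/\tilde p}\big).
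\]
As $\kappa\ne0$, the number $d/p_*$ lies strictly between these two exponents. Thus $F_L\in L^{p_*}$, and $F_L$ does not depend on $\varphi$.

Given a sequence of such functions, Lemma \ref{l:hed} provides a subsequence along which $u_j$ converges almost everywhere. Then $\min(u_j,F_L)$ converges in $L^{p_*}$ by dominated convergence. By \eqref{small}, $u_j-\min(u_j,F_L)$ is small in $L^{p_*}$, uniformly in $j$, when $L$ is large. So $(u_j)$ is a Cauchy sequence.

\emph{Necessity.} If $\kappa=0$, the sequence in case (b) above has no convergent subsequence. If $\kappa\ne0$ and $r<n/q'$, take $u_\delta=Hw_\delta(\cdot/R)$ with
\[
HR^{r+d/q}\delta^{r+n/q}=1=HR^{d/m-s}\delta^{n/m-s}.
\]
By \eqref{test}, $D^{-r}u_\delta$ is bounded in $W$, and $\|u_\delta\|_{p_*}\gtrsim HR^{d/p_*}\delta^{n/p_*}=1$. The support of $u_\delta$ meets any fixed ball in a set of measure $O(\delta^n)$. So no subsequence converges in $L^{p_*}$. \qed

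\begin{proof}[Proof of Corollary \ref{c:1}]
By \cite[Theorem 1.1]{BGMMV}, the space embeds continuously in $L^p$, and in $L^{\tilde p}$ when $d/\tilde p$ is obtained by moving $d/p$ slightly towards $\frac d2-s$. For $u$ in the unit ball define $t(y)$ and $U_L$ as above, with $|u|$ in place of $u$ and $h=\mathcal M(D^su)$. By Jensen's inequality, \eqref{sub} holds for $f=|u|^a$ with another constant. Proposition \ref{p:log} with $q=2$ and $r=\alpha/2$ gives $\int_{U_L}|u|^{2a}t^\alpha\lesssim1/\log L$. The identity
\[
|u|^p=(|u|^{2a}t^\alpha)^{\frac{2s}{2s+\alpha}}(u^2t^{-2s})^{\frac\alpha{2s+\alpha}}
\]
then shows that $\|u\|_{L^p(U_L)}\to0$ uniformly as $L\to\infty$. Outside $U_L$ we get, as before,
\[
|u|\le F_L:=C\min\big((L/|y|)^{\frac{d+\alpha}{2a}},(L/|y|)^{d/\tilde p}\big).
\]
Since $d/p$ lies strictly between $\frac{d+\alpha}{2a}$ and $\frac d2-s$, we have $F_L\in L^p$. We conclude as above, truncating at $\pm F_L$.
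\end{proof}

\section{Proof of Theorem \ref{t:3}}

We use the unitary Fourier transform and set
\[
E(u)=\int\omega(|\xi|)|\hat u|^2d\xi,\qquad\omega(\rho)=\rho^{2s}+\rho^{-2r},\qquad X=\{u:E(u)<\infty\}.
\]
Let $\lambda_G$ be the infimum of $E(u)/\|u\|_2^2$ over nonzero $G$-invariant $u\ge0$ in $X$. Optimizing over dilations gives $\lambda_G=C_G^{-2}\min\omega$, and a minimizer $u$ gives the maximizer $D^{-r}u$ in \eqref{L2}. We write $\lambda(d)$ for $\lambda_G$ when $G$ is trivial, and $\lambda_{rad}$ when $G=O(d)$. We denote by $\mu_u$ the image of $|\hat u|^2d\xi$ under $\xi\mapsto|\xi|$.

Suppose $C_G=1$. Along a minimizing sequence normalized in $L^2$, $\mu_{u_j}$ converges weakly to the Dirac mass at the minimum point $\rho_*$ of $\omega$. There is a radial $f\ge0$ in $C_c^\infty$ with $\hat f(\rho_*)<0$: concentrate $f$ near a sphere on which $\cos(\rho_*x_1)$ has negative mean. Then $\langle f\star u_j,u_j\rangle$ has a negative limit, which is impossible. Hence $C_G<1$.

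Case (i) follows from Theorem \ref{t:2} and weak lower semicontinuity, after normalizing a maximizing sequence by $\|\varphi_j\|_2=\|D^S\varphi_j\|_2=1$. Case (ii) is contained in the next proposition.

\begin{prop}\label{p:free}
If $\beta:=d-2r\in(0,3)$, then $\lambda(d)$ has a minimizer $v$ such that $\langle x\rangle^bv\in H^s(\R^d)$ for every $b$.
\end{prop}
\begin{proof}
For $N\ge1$ let $\lambda_N$ be the infimum among nonnegative functions supported in $\overline{B_N}$. By Rellich's theorem it has a minimizer $u$. Smooth cutoffs of a nonnegative element of $X$ converge in $H^s$ and, by dominated convergence, in the Riesz energy. So $\lambda_N\downarrow\lambda(d)$. We prove bounds on $u$ with constants independent of $N$.

\emph{Step 1: localization.} Let $B$ be the bilinear form of $E-\lambda_N\|\cdot\|_2^2$. For smooth real $\chi$ and small $|\eps|$, the function $(1+\eps\chi)u$ is admissible. Thus
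\begin{equation}\label{EL}
B(u,\chi u)=0,\qquad B(\chi u,\chi u)\ge0 .
\end{equation}
Off the origin, the kernel of $\omega(D)$ is $c|x|^{-\beta}+c'|x|^{-d-2s}$ with $c>0$. Cutting it off smoothly at a large radius, we write $\omega(D)=P+K\star{}$. Here $P$ is convolution with an even compactly supported distribution, $K\ge0$, and $K\gtrsim|x|^{-\beta}$ for large $|x|$. The symbol of $P$ is continuous and asymptotic to $|\xi|^{2s}$. Hence $P:H^s\to H^{-s}$ is bounded and
\[
\|w\|_{H^s}^2\le C\langle Pw,w\rangle+C\|w\|_2^2 .
\]

Take a partition of unity $\eta_i=\eta_0(\cdot-i)$, $i\in\Z^d$, with $0\le\eta_0\in C_c^\infty$. Put $e_i=\|\eta_iu\|_{H^s}$ and $a_i=\int\eta_iu$. We use the standard equivalence $\|w\|_{H^s}^2\simeq\sum_i\|\eta_iw\|_{H^s}^2$. The quantity
\[
\Gamma(\chi)=\langle P(\chi u),\chi u\rangle-\langle Pu,\chi^2u\rangle
\]
is the value at $(u,u)$ of the bilinear form with kernel $-\frac12(\chi(x)-\chi(y))^2P(x-y)$. Write the first argument as $\sum\eta_iu$. In the $i$-th term, only the values of $u$ and $\chi$ at bounded distance from $i$ matter, and $\chi$ may be replaced by $\chi-\chi(i)$. The boundedness of $P$ gives, for fixed $M$ and $R_1$,
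\begin{equation}\label{comm}
|\Gamma(\chi)|\lesssim\sum_i\|\nabla\chi\|_{C^M(B(i,R_1))}^2e_i^2 .
\end{equation}
Expanding $B(\chi u,\chi u)-B(u,\chi^2u)\ge0$, we obtain
\begin{equation}\label{stab}
\iint(\chi(x)-\chi(y))^2K(x-y)u(x)u(y)\,dx\,dy\le2\Gamma(\chi).
\end{equation}

\emph{Step 2: a reverse H\"older inequality.} From $B(u,\chi^2u)=0$ and $K\ge0$ we get $\langle P(\chi u),\chi u\rangle\le\lambda_N\|\chi u\|_2^2+\Gamma(\chi)$. Take $\chi=e^{-\eps\langle x-x_0\rangle}$ with $0<\eps\le1$. By \eqref{comm},
\[
\sum_i\chi(i)^2e_i^2\le C\sum_i\chi(i)^2\|\eta_iu\|_2^2+C\eps^2\sum_i\chi(i)^2e_i^2,
\]
with $C$ independent of $\eps$. Fix $\eps$ small and use Nash's inequality in the form $\|\eta_iu\|_2^2\le\delta e_i^2+C_\delta a_i^2$. It follows that $\sum\chi(i)^2e_i^2\lesssim\sum\chi(i)^2a_i^2$. Choosing $x_0\in\Z^d$, we find
\begin{equation}\label{RH}
e_i\lesssim\int e^{-\eps|x-i|}u(x)\,dx,\qquad i\in\Z^d.
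\end{equation}

\emph{Step 3: cutting.} Translate $u$ by a lattice vector and multiply it by a constant so that $a_0=\max a_i=1$. Then $M_l=\int_{|x|<4^l}u$ satisfies $1\le M_l\lesssim4^{dl}$ for $l\ge l_0$, with a fixed large $l_0$. Let $T=4^l$. For integers $\nu\in[2T,3T)$, let $b_\nu$ be the sum of the $e_i$ over $||i|-\nu|\le R_1+1$. By \eqref{RH} and $a_i\le1$,
\[
\sum_\nu b_\nu\lesssim Y:=M_{l+1}-M_l+e^{-cT}.
\]
So there is a set $\mathcal G$ of $T/2$ indices on which $b_\nu\lesssim Y/T$. Let $\chi_0$ be smooth, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$, and set
\[
\chi(x)=\frac2T\sum_{\nu\in\mathcal G}\chi_0(|x|-\nu).
\]
By \eqref{comm}, $|\Gamma(\chi)|\lesssim T^{-2}\sum_{\mathcal G}b_\nu^2\lesssim T^{-3}Y^2$. In \eqref{stab} we keep only $|x|<T$ and $4T<|y|<16T$, and obtain
\[
T^{-\beta}M_l(M_{l+2}-M_{l+1})\lesssim T^{-3}Y^2 .
\]
In terms of $z_l=M_{l+1}/M_l-1$, this gives
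\begin{equation}\label{rec}
z_{l+1}\le\eps_l\big(z_l^2+e^{-c4^l}\big),\qquad\eps_l=C4^{-(3-\beta)l},\qquad l\ge l_0 .
\end{equation}

\emph{Step 4: conclusion.} Let $A=4^{2d+1}$. Fix $l_1\ge l_0$, independent of $N$, such that $\eps_{l_1}(A^2+1)\le1$ and $M_{2l_1}\le A^{l_1}$. Since $\prod_{l_1\le l<2l_1}(1+z_l)\le A^{l_1}$, some $l$ in this range has $z_l\le A$. By \eqref{rec}, $z_l\le1$ for all $l\ge2l_1$. A second use of \eqref{rec} gives $z_l\le C_b4^{-bl}$ for every $b$.

Hence $M_l$ is bounded, $\int\langle x\rangle^bu\le C_b$ and, by \eqref{RH}, $e_i\le C_b\langle i\rangle^{-b}$. As $N\to\infty$, a subsequence of the normalized minimizers therefore converges in $L^2$ to some $v\ge0$ with the same bounds and with $\int\eta_0v=1$. By Fatou's lemma, $E(v)\le\lambda(d)\|v\|_2^2$.
\end{proof}

We turn to case (iii). By (i) we may assume $0<r<\frac12$. Put $\nu=\frac d2-1\ge0$. The following lemma, proved in the Appendix, shows that bending a one-dimensional profile into a large shell lowers its energy.

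\begin{lem}\label{l:shell}
Let $d\geq2$ and $0<r<\frac12$. Let $v\ge0$ satisfy $\langle t\rangle^bv\in H^s(\R)$ for all $b$. There are radial functions $u_R\ge0$ on $\R^d$ such that, as $R\to\infty$,
\[
\|u_R\|_2^2=\|v\|_2^2+O(R^{-1}),\qquad E(u_R)=E(v)+\Big(c_{\nu,r}\Big(\int v\Big)^2+o(1)\Big)R^{2r-1},
\]
where
\[
c_{\nu,r}=\frac{\Gamma(2r-1)\Gamma(\nu+1-r)}{2^{2r-1}\Gamma(r)^2\Gamma(\nu+r)}<0 .
\]
\end{lem}

Taking for $v$ the minimizer given by Proposition \ref{p:free} in dimension one, we obtain
\begin{equation}\label{strict}
\lambda_{rad}<\lambda(1).
\end{equation}
Let $(u_j)$ be a radial minimizing sequence with $\|u_j\|_2=1$. We may assume that $u_j\to u$ weakly in $X$, in $L^2_{loc}$ and almost everywhere.

\emph{The limit is not zero.} Suppose $u=0$, and set
\[
w_j(t)=|\mathbb S^{d-1}|^{1/2}t^{(d-1)/2}u_j(t)\mathbf 1_{t>0}.
\]
Then $w_j\ge0$, $\|w_j\|_{L^2(\R)}=1$ and $w_j\to0$ in $L^2_{loc}(\R)$. Let $g_t$ be the one-dimensional heat kernel. The formula for the radial heat kernel \cite[\S13.31]{W} gives
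\[
\int e^{-t\rho^2}d(\mu_{u_j}-\mu_{w_j})=\iint g_t(a-b)\Big(\Lambda\Big(\frac{ab}{2t}\Big)-1\Big)w_j(a)w_j(b)\,da\,db,
\]
where $\Lambda(z)=\sqrt{2\pi z}\,e^{-z}I_\nu(z)$ is bounded and tends to $1$ at infinity. The right side thus tends to $0$ for each $t>0$. Along a subsequence, $\mu_{u_j}$ converges weakly to a probability measure $\mu$ with $\int\omega\,d\mu\le\lambda_{rad}$. By the continuity theorem for Laplace transforms, $\mu_{w_j}$ has the same limit.

Let $\chi_L$ be the centred Gaussian of width $L$ on $\R$ with $\|\chi_L\|_2=1$, and let
\[
\omega_\delta(\xi)=(\omega(|\xi|)-\lambda(1))e^{-2\delta\xi^2}\in L^1(\R).
\]
Apply the definition of $\lambda(1)$ to the nonnegative function $e^{\delta\Delta}(\chi_L(\cdot-y)w_j)$ and integrate in $y$. By Plancherel's theorem,
\[
\int\big(\omega_\delta\star|\hat\chi_L|^2\big)\,d\mu_{w_j}\ge0 .
\]
The integrand is bounded and continuous, so the same holds for $\mu$. It is also dominated by $\mathcal M\omega_\delta\le C_\delta(1+\rho^{-2r})\in L^1(\mu)$. Letting $L\to\infty$ and then $\delta\to0$, we find $\int\omega\,d\mu\ge\lambda(1)$. This contradicts \eqref{strict}.

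\emph{The limit is a minimizer.} Let $Q=E-\lambda_{rad}\|\cdot\|_2^2$ and $z_j=u_j-u$. Weak convergence gives $Q(u)+Q(z_j)\to0$. The set $\{\omega<\lambda_{rad}\}$ is bounded, so
\[
Q(z_j)\ge Q(e^{\delta\Delta}z_j)-C\delta .
\]
The negative parts satisfy $0\le z_j^-\le u$ and tend to $0$ almost everywhere. By dominated convergence they tend to $0$ in $L^2$ and in the Riesz energy. Hence $e^{\delta\Delta}z_j^-\to0$ in $X$, while $Q(e^{\delta\Delta}z_j^+)\ge0$. Thus $\liminf Q(z_j)\ge-C\delta$ for every $\delta>0$, and $Q(u)\le0$. \qed

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{l:shell}]
Let $v_R=\chi(\cdot/R)v$, where $0\le\chi\in C_c^\infty(-\frac12,\frac12)$ equals $1$ near $0$. Then $v_R-v=O(R^{-1})$ in $H^s\cap L^1\subset X$. Define
\[
u_R(x)=|\mathbb S^{d-1}|^{-1/2}|x|^{-(d-1)/2}v_R(|x|-R),
\]
so that $\|u_R\|_2=\|v_R\|_2$. Put
\[
F(\rho)=\int_0^\infty\sqrt{t\rho}\,J_\nu(t\rho)v_R(t-R)\,dt,\qquad V(\rho)=\int e^{it\rho}v_R(t)\,dt .
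\]
The formula for the Fourier transform of a radial function gives
\[
E(u_R)-E(v_R)=\int_0^\infty\omega\,\Theta\,d\rho,\qquad\Theta=F^2-\frac{|V|^2}\pi .
\]
We use Hankel's expansion \cite[\S7.21]{W}: for $z\ge1$,
\[
\sqrt zJ_\nu(z)=\operatorname{Re}\Big(e^{iz}\sum_{0\le l<L}c_lz^{-l}\Big)+O(z^{-L}),\qquad|c_0|^2=\frac2\pi .
\]
Write $F=F_0+F_1$ with $F_0=\operatorname{Re}(c_0e^{iR\rho}V)$. Then $|F_0|\lesssim1$, $\|\rho^sF_0\|_{L^2(0,\infty)}\lesssim1$, and
\[
|F_1(\rho)|\lesssim(1+R\rho)^{-1},\qquad\|\rho^sF_1\|_{L^2(1,\infty)}\lesssim R^{-1}.
\]
For the last bound take $L>s+1$ and use $\|t^{-l}v_R(t-R)\|_{H^s}\lesssim R^{-l}$. We have
\[
\Theta=\tfrac12\operatorname{Re}(c_0^2e^{2iR\rho}V^2)+F_1(2F_0+F_1).
\]

The derivative of $\rho^{2s}V^2$ is bounded in $L^1(0,\infty)$ uniformly in $R$, because $v_R$ and $tv_R$ are bounded in $H^s\cap L^1$. Integrating by parts in the first term of $\Theta$, and using the bounds on $F_1$ in the second, we get
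\[
\int_0^\infty\rho^{2s}\Theta\,d\rho=O(R^{-1}).
\]
In the same way, for $1\le Z\le R$,
\[
\Big|\int_{Z/R}^\infty\rho^{-2r}\Theta\,d\rho\Big|\lesssim R^{2r-1}Z^{-2r}+R^{-1}.
\]
For fixed $z$ we have $F(z/R)\to\sqrt zJ_\nu(z)\int v$ and $V(z/R)\to\int v$, boundedly. Hence
\[
R^{1-2r}\int_0^{Z/R}\rho^{-2r}\Theta\,d\rho\to\Big(\int v\Big)^2\int_0^Zz^{-2r}\Big(zJ_\nu(z)^2-\frac1\pi\Big)dz .
\]
Letting $Z\to\infty$ proves the expansion, with the constant
\[
\int_0^1z^{1-2r}J_\nu^2\,dz+\int_1^\infty z^{-2r}\Big(zJ_\nu^2-\frac1\pi\Big)dz+\frac1{\pi(2r-1)} .
\]
This expression is meromorphic in $0<\operatorname{Re}r<\nu+1$. For $\frac12<r<\nu+1$ it equals $\int_0^\infty z^{1-2r}J_\nu^2\,dz$, which is $c_{\nu,r}$ by the Weber--Schafheitlin formula \cite[\S13.41]{W}. By analytic continuation it equals $c_{\nu,r}$ also for $0<r<\frac12$, where $\Gamma(2r-1)<0$.
\end{proof}

\end{document}
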